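# The infinite rate symbiotic branching model seen from its interface

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the infinite rate symbiotic branching model on the real line, two populations that start on opposite half-lines remain separated by a single point. For correlation $\varrho=-1$ this point is a Brownian motion with drift. For $\varrho\in(-1,0)$ the nature of its motion has been an open problem. We prove that, for every such $\varrho$, the configuration around the interface converges under magnification to a stationary, scale invariant random profile that does not depend on the initial condition. Under this limit, the logarithm of the ratio of the two densities across the interface is exactly logistic, and both populations thin out at the interface with a positive exponent. The interface is continuous and has quadratic variation $\sigma^2t$, but its local limit is a non-Gaussian self-similar process. Its law is therefore singular to that of every continuous semimartingale. The main tool is a new nonnegative self-duality function.

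*2020 Mathematics Subject Classification:* Primary 60K35, Secondary 60H15, 60G18.

**Keywords.** Symbiotic branching model, interface, self-duality, conformal martingale, self-similar process, universality.

## 1 Introduction

### 1.1 The model and the interface problem

The symbiotic branching model of Etheridge and Fleischmann [EF04] is the system

$$\partial_tu_t=\tfrac12\Delta u_t+\sqrt{\gamma u_tv_t}\,\dot W^{(1)},\qquad \partial_tv_t=\tfrac12\Delta v_t+\sqrt{\gamma u_tv_t}\,\dot W^{(2)}\tag{1}$$

for two nonnegative densities on $\mathbb R$. The white noises have correlation $\varrho$. The system contains the stepping stone model ($\varrho=-1$) and the mutually catalytic model of Dawson and Perkins [DP98] ($\varrho=0$).

A diffusive rescaling of (1) multiplies the branching rate $\gamma$. The large scale behaviour of the boundary between the types is thus governed by the limit $\gamma\to\infty$. Blath, Hammer and Ortgiese [BHO16] constructed this limit for $\varrho\in(-1,0)$. It is a measure-valued process $(\mu_t,\nu_t)$, denoted by $\mathrm{cSBM}(\varrho,\infty)$. Hammer and Ortgiese [HO15] showed that it is also the scaling limit of the lattice models of [KM12, DM12]. They deduced that if $\mu_0$ lies to the left of $\nu_0$, then this order persists, and at each fixed time the two supports meet in a single point $I_t$.

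How does this point move? For $\varrho=-1$ the answer is complete. The total density $w_t=u_t+v_t$ solves the heat equation. Tribe [T95] showed that $I$ is a Brownian motion if $w\equiv1$, and Hammer, Ortgiese and Völlering [HOV18] proved that in general

$$dI_t=dB_t-\frac{w_t'(I_t)}{w_t(I_t)}\,dt .\tag{2}$$

For $\varrho>-1$ the total density is random and feeds back into the motion. Describing the limit in this case is posed as an open problem in [BHO16] and [HO15]; see also the survey [BO21]. By [BHO16, Remark 1.14], the solution is not of the form $(1_{\{x\le I_t\}},1_{\{x\ge I_t\}})$ with a semimartingale $I$. That argument uses the constant heights, so it leaves room for an equation like (2) with a random $w$. The existence of an interface at all times simultaneously was also left open [HO15, Remark 2.7].

We show that no equation like (2) holds, and we determine what replaces Brownian motion. For each $\varrho\in(-1,0)$ there is exactly one stationary, scale invariant state of the system seen from its interface. This state describes the small scale structure of every solution with a single interface.

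## 2 Main results

Throughout, $\varrho\in(-1,0)$ and $\theta:=\arccos(-\varrho)\in(0,\pi/2)$. Let $\mathcal M$ be the Polish space of pairs $Z=(\mu,\nu)$ of tempered measures on $\mathbb R$. These are the measures that integrate $e^{-\lambda|x|}$ for all $\lambda>0$, and convergence is tested against continuous, exponentially decaying functions. We put $|Z|:=\mu+\nu$ and write $Z_t=(\mu_t,\nu_t)$ for $\mathrm{cSBM}(\varrho,\infty)$.

**Definition 2.1.** A pair $Z\in\mathcal M$ is *ordered* if $\mu,\nu$ are nonzero and mutually singular, and $\sup\operatorname{supp}\mu\le\inf\operatorname{supp}\nu$. Let $\mathcal S$ be the set of atomless pairs with

$$\operatorname{supp}\mu=(-\infty,I],\qquad\operatorname{supp}\nu=[I,\infty)$$

for some $I=I(Z)\in\mathbb R$. For $Z\in\mathcal S$ and $\varepsilon>0$, the *profile at scale $\varepsilon$* is

$$\Gamma_\varepsilon Z:=\frac{Z(I+\varepsilon\,\cdot\,)}{|Z|([I-\varepsilon,I+\varepsilon])}\ \in\ \mathcal S_0:=\{Y\in\mathcal S: I(Y)=0,\ |Y|([-1,1])=1\}.$$

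The set $\mathcal S$ is a $G_\delta$ in $\mathcal M$, hence Polish. The maps $Z\mapsto I(Z)$ and $(\varepsilon,Z)\mapsto\Gamma_\varepsilon Z$ are continuous on it. If $Z_0$ is ordered, then $Z_t\in\mathcal S$ almost surely for each $t>0$ (Lemma 3.3), and we write $I_t:=I(Z_t)$.

Our main result is the following.

**Theorem 2.2 (Universal profile).** *There is a probability measure $\Pi$ on $\mathcal S_0$, depending only on $\varrho$, with the following properties.*

*a) For every ordered $Z_0$ and every $t>0$, the law of $\Gamma_\varepsilon Z_t$ converges to $\Pi$ as $\varepsilon\downarrow0$. Moreover, if $Z^n\to Z$ in $\mathcal S$, $t_n\to t>0$ and $\varepsilon_n\to0$, then the law of $\Gamma_{\varepsilon_n}Z_{t_n}$ under $\mathbb P_{Z^n}$ converges to $\Pi$.*

*b) $\Pi$ is the unique law on $\mathcal S_0$ such that $Z_0\sim\Pi$ implies $\Gamma_\varepsilon Z_t\sim\Pi$ for all $t\ge0$ and $\varepsilon>0$.*

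*c) If $Z_0$ is ordered and $|Z_0|$ has a density bounded away from $0$ and $\infty$, then the law of $\Gamma_1Z_t$ converges to $\Pi$ as $t\to\infty$.*

By b), a $\Pi$-distributed pair has densities, which we call $(u,v)$. The next result describes them.

**Theorem 2.3 (Shape of the profile).**

*a) If $U$ is uniform on $(0,1)$ and independent of $(u,v)\sim\Pi$, then $\log\big(u(-U)/v(1-U)\big)$ has the logistic density*

$$\frac{\pi}{4\theta}\cosh^{-2}\Big(\frac{\pi x}{2\theta}\Big).$$

*b) There is $\alpha=\alpha(\varrho)\in(0,\infty)$ such that, for every ordered $Z_0$ and every $t>0$,*

$$\frac{\log\mu_t([I_t-r,I_t])}{\log r}\to1+\alpha,\qquad \frac{\log\nu_t([I_t,I_t+r])}{\log r}\to1+\alpha$$

*in probability as $r\downarrow0$.*

Thus the jump that each density has at the interface for $\varrho=-1$ disappears as soon as $\varrho>-1$.

Let $I^*$ be the interface of the process started from $\Pi$. By Theorem 2.2 b), $I^*$ is symmetric, has stationary increments, and is self-similar with index $1/2$.

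**Theorem 2.4 (Motion of the interface).** *Let $Z_0$ be ordered and let $0<T_1<T_2$.*

*a) The process $I$ has a version that is locally Hölder continuous of every order below $1/2$ on $(0,\infty)$. Almost surely, $\operatorname{supp}\mu_t=(-\infty,I_t]$ and $\operatorname{supp}\nu_t=[I_t,\infty)$ for all $t>0$.*

*b) For each $t>0$, the processes $\big(\varepsilon^{-1}(I_{t+\varepsilon^2s}-I_t)\big)_{s\ge0}$ converge in law in $C[0,\infty)$ to $I^*$ as $\varepsilon\downarrow0$.*

*c) We have $\sigma^2:=\mathbb E(I_1^*)^2\in(0,\infty)$. Along any deterministic partitions of $[T_1,T_2]$ with vanishing mesh, $\sum_k(I_{t_{k+1}}-I_{t_k})^2\to\sigma^2(T_2-T_1)$ in probability.*

*d) The variable $I_1^*$ is not Gaussian. More precisely, as $x\to\infty$,*

$$\log\mathbb P(I^*_1>x)\sim-x^2/2,\qquad\text{but}\qquad\mathbb P(I_1^*>x)=o\big(x^{-1}e^{-x^2/2}\big).$$

*e) The law of $(I_t)_{t\in[T_1,T_2]}$ is singular to the law of every continuous semimartingale. More generally, it is singular to the law of every sum of a continuous local martingale and a continuous process of zero quadratic variation along dyadic partitions.*

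**Remark 2.5.** a) Part e) shows that $I$ is not a semimartingale in any filtration, including its own. It also excludes Brownian motion perturbed by a distributional drift of zero quadratic variation. This is so although $I^*$ has the same covariance as $\sigma B$.

b) We do not compute $\sigma$ or $\alpha$, and we do not treat $\varrho\ge0$.

**Remark 2.6 (Method).** In suitable complex coordinates, holomorphic functionals of the solution have explicit expectations. This builds on the role of planar Brownian motion in a wedge in [DP98, KO10, BDE11], and it yields tightness of the profiles.

The main difficulty is uniqueness of the limit. The noise acts at one point only, and no monotone coupling is available. We derive from Mytnik's self-duality [My98] a duality function $K$ that is nonnegative, ignores the overall size of the populations, and vanishes unless both types are present. It turns a survival estimate for the dual process into equicontinuity of the profiles in the initial condition, uniformly in the scale. We then show that one fixed profile can be approached from every state. Combining equicontinuity with an accessible point is the usual scheme for e-chains [MT93].

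Section 3 contains the basic estimates and the proof of Theorem 2.4 a). Section 4 introduces $K$, and Section 5 proves Theorem 2.2. Theorem 2.3 is proved in Section 6, and the rest of Theorem 2.4 in Section 7.

**Notation.** We write $S_t$ for the heat semigroup, $p_t$ for its kernel, and $S^{(2)}_t$ for its planar version. The planar semigroup killed on the diagonal is $\tilde S_t$. We put $M_x(Z):=\langle|Z|,e^{-|\cdot-x|}\rangle$. The class $\mathcal C$ consists of the nonzero pairs of nonnegative continuous functions with compact support. Constants $c,C>0$ may change from line to line, and $\asymp$ means equality up to such constants. We fix $\kappa:=\pi/\theta>2$ and some $q\in(2,\kappa)$.

## 3 Basic properties of $\mathrm{cSBM}(\varrho,\infty)$

### 3.1 The transition function

Let $\omega:=e^{i\theta/2}$ and $W:=\{z\in\mathbb C:|\arg z|\le\theta/2\}\cup\{0\}$. We identify $Z=(\mu,\nu)$ with the complex measure $\omega^{-1}\mu+\omega\nu$. For $\phi\ge0$ we then have $\langle Z,\phi\rangle\in W$ and $|\langle Z,\phi\rangle|\asymp\langle|Z|,\phi\rangle$.

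Given a second pair $\tilde Z=(\tilde\mu,\tilde\nu)$ with densities, put

$$m_{11}=\langle\mu,\tilde\mu\rangle,\quad m_{12}=\langle\mu,\tilde\nu\rangle,\quad m_{21}=\langle\nu,\tilde\mu\rangle,\quad m_{22}=\langle\nu,\tilde\nu\rangle,$$

$$B(Z,\tilde Z):=\langle Z,\tilde\mu\rangle+\langle\bar Z,\tilde\nu\rangle=\omega^{-1}(m_{11}+m_{22})+\omega(m_{12}+m_{21}).$$

The self-duality function of [My98, EF04] is $F=\exp(-\sqrt2B)$. We use the following known results.

**(K1)** [BHO16, Thm. 1.10], [HO15, Thm. 2.2 and Sec. 3.1]. The process $(Z_t)$ is a càdlàg Markov process. If $Z_0$ has tempered densities, it is the limit in law of the solutions of (1) as $\gamma\to\infty$, in the Meyer–Zheng topology. Otherwise it is the limit, as $\eta\downarrow0$, of the processes started from $S_\eta Z_0$.

**(K2)** [EF04]. For $\gamma<\infty$, the processes $\langle u_s,S_{t-s}\phi\rangle$ and $\langle v_s,S_{t-s}\phi\rangle$, $s\le t$, are continuous martingales. Their brackets are the integrals of products of the test functions against $\gamma u_sv_s\,ds\,dx$, with an extra factor $\varrho$ for mixed brackets. For $Z$ with continuous tempered densities and $\Phi\in\mathcal C$, we have $\mathbb E_ZF(Z_t,\Phi)=\mathbb E_\Phi F(Z,\tilde Z_t)$, where $\tilde Z$ is another solution. The functions $F(\cdot,\Phi)$ determine laws on $\mathcal M$.

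**(K3)** [HO15, Prop. 2.8 and Sec. 3.2]. If $Z_0=(\mu,\nu)$ has tempered densities, then $\mathbb E\mu_t=S_t\mu$ and $\mathbb E[\mu_t\otimes\nu_t]=\tilde S_t(\mu\otimes\nu)$. Also

$$\operatorname{Var}\langle\mu_t,\phi\rangle=|\varrho|^{-1}\big\langle\phi\otimes\phi,(S_t^{(2)}-\tilde S_t)(\mu\otimes\nu)\big\rangle .$$

**(K4)** [HO15, Thm. 2.6]. If $Z_0$ is ordered, then almost surely $\sup\operatorname{supp}\mu_t\le\inf\operatorname{supp}\nu_t$ for all $t$.

Meyer–Zheng convergence implies convergence of $\int_a^b\mathbb Eg(Z_t)\,dt$ for bounded continuous $g$. By right-continuity, the identities and inequalities that we derive for $\gamma<\infty$ therefore pass to the limit at each fixed time. The model is invariant under translation, reflection, exchange of types, multiplication by constants, and diffusive scaling.

**Proposition 3.1.** *The transition function extends to a semigroup $P_t$ on all of $\mathcal M$ such that $Z\mapsto P_t(Z,\cdot)$ is weakly continuous. For $t>0$, the state $Z_t$ has densities with jointly measurable, $L^2$-continuous versions $u_t(x),v_t(x)$. They satisfy $\mathbb Eu_t=S_t\mu$ and*

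$$\mathbb E[u_t(x)v_t(y)]\le\tilde S_t(\mu\otimes\nu)(x,y),\qquad u_t(x)v_t(x)=0\ \text{ a.s.},\tag{3}$$

$$\operatorname{Var}u_t(x)\le|\varrho|^{-1}S_t\mu(x)\,S_t\nu(x),\tag{4}$$

$$\mathbb E(u_t(x)-u_t(y))^2\le C|x-y|\,M_x(Z)^2\qquad\text{for }|x-y|\le1.\tag{5}$$

*The same holds for $v_t$, and $C$ is locally uniform in $t>0$. For all $Z\in\mathcal M$ and $\Phi\in\mathcal C$,*

$$\mathbb E_ZF(Z_t,\Phi)=\mathbb E_\Phi F(Z,\tilde Z_t).\tag{6}$$

Integrals of the densities against measures always refer to these versions. If $\mu$ and $\nu$ have a common atom, we use only the kernel $P_t(Z,\cdot)$ and not a process.

*Proof.* First let $Z$ have tempered densities. By the reflection principle, the kernels in (K3) are Lipschitz near $(x,x)$ with constant $CM_x(Z)^2$, and $\tilde S_t(\mu\otimes\nu)$ vanishes on the diagonal. So $S_\eta\mu_t(x)$ is Cauchy in $L^2$ as $\eta\downarrow0$, locally uniformly in $x$. The limit is a density satisfying (3)–(5).

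Apply this to the process started from $\Phi$. The map $x\mapsto\tilde Z_t(x)\in L^2$ is continuous and has Gaussian decay, locally uniformly in $t$. Hence $Z\mapsto B(Z,\tilde Z_t)\in L^2$ is well defined and continuous on $\mathcal M$. The right side of (6) is therefore continuous in $Z$ and right-continuous in $t>0$.

For continuous $Z$, (6) follows from (K1) and (K2). If such initial conditions converge to some $Z\in\mathcal M$, their laws at time $t$ are tight by the first moment formula, and their transforms converge. This defines $P_t(Z,\cdot)$ and gives (6) and the continuity. By (K1), $P_t(Z,\cdot)$ is the law of $Z_t$. The semigroup property and the moment bounds pass to the limit, the latter by Fatou's lemma. ∎

### 3.2 Holomorphic functionals

**Lemma 3.2.** *Let $\phi_1,\dots,\phi_n$ be nonnegative measures with $0<\langle S_t|Z|,\phi_j\rangle<\infty$. Put $z_j=\langle Z_t,\phi_j\rangle$ and $z^0_j=\langle S_tZ,\phi_j\rangle$. Then $z_j\ne0$ almost surely, and*

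$$\mathbb E_Z|z_j|^r\le C_r|z_j^0|^r\qquad\text{for }|r|<\kappa.\tag{7}$$

*Let $f$ be holomorphic in a neighbourhood of $(W\setminus\{0\})^n$.*

*a) If $\operatorname{Re}f\ge0$ on this set, then $\mathbb E\operatorname{Re}f(z)\le\operatorname{Re}f(z^0)$.*

*b) If $|f(z)|\le C\sum_j(|z_j|^r+|z_j|^{-r})$ on this set for some $r\in[0,\kappa)$, then $\mathbb Ef(z)=f(z^0)$.*

*Proof.* The map $T_\eta(z)=(\eta+(\eta+z)^{-1})^{-1}$ sends $W$ into a compact subset of $W\setminus\{0\}$. We apply it coordinatewise.

Suppose first that $\gamma<\infty$ and that the $\phi_j$ are continuous with compact support. Since $\omega^{-2}+2\varrho+\omega^2=0$, all complex bilinear brackets of the martingales $\langle Z_s,S_{t-s}\phi_j\rangle$ vanish. Itô's formula gives $\mathbb Ef(T_\eta z)=f(T_\eta z^0)$. This identity passes to $\gamma=\infty$. By Proposition 3.1 it then passes to all $Z$ and, after truncation and smoothing, to all $\phi_j$.

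Now let $\eta\downarrow0$. Fatou's lemma with $f=1/z_j$ shows that $z_j\neq0$, and then it gives a). Since $\operatorname{Re}z^r\ge\cos(r\theta/2)|z|^r$ on $W$, part a) implies (7). Part b) follows by dominated convergence. ∎

The next formula is a version of the harmonic measure identities in [KO10] and [HO15, Lemma 5.4].

**Lemma 3.3.** *Let $Z$ be ordered and $t>0$. Then $Z_t\in\mathcal S$ almost surely, and*

$$\mathbb P_Z(I_t\le x)=\tfrac12+\theta^{-1}\arg S_tZ(x).\tag{8}$$

*In particular,*

$$c\Big(1\wedge\frac{S_t\mu(x)}{S_t\nu(x)}\Big)\le\mathbb P_Z(I_t>x)\le C\,\frac{S_t\mu(x)}{S_t\nu(x)},\tag{9}$$

*and the symmetric bounds hold for $\mathbb P_Z(I_t\le x)$.*

*Proof.* By Lemma 3.2, $|Z_t|$ has full support. By (K4), $I_t\in[-\infty,\infty]$ is then well defined. We have $\arg Z_t(x)=\theta/2$ if $I_t<x$, and $\arg Z_t(x)=-\theta/2$ if $I_t>x$. Lemma 3.2 b) with $f=\log$ and $\phi_1=\delta_x$ gives (8), as the right side is continuous in $x$.

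Since $Z$ is ordered, $S_t\nu/S_t\mu$ has a strictly positive logarithmic derivative and increases from $0$ to $\infty$. Hence $I_t$ is finite. ∎

### 3.3 Tightness of the profiles and continuity of the interface

For $\varepsilon\in(0,1]$ and $R\ge1$, define

$$D_{t,\varepsilon,R}:=\sup_{J,J'}\ \frac{|Z_t|(J)}{|Z_t|(J')}\,(1+d/\varepsilon)^{-3}e^{-d}.$$

The supremum runs over intervals $J\subset\mathbb R$ and $J'\subset[-R,R]$ of length $\varepsilon$, and $d$ is their distance.

**Lemma 3.4.** *For ordered $Z$ we have $\sup_{\varepsilon\le1}\mathbb E_ZD_{t,\varepsilon,R}^{q/2}<\infty$. The bound is locally uniform in $t>0$ and in $Z\in\mathcal S$.*

*Proof.* It suffices to consider cells $J,J'$ of the grid of mesh $\varepsilon/2$. Suppose they are $k\ge1$ steps apart. Let $r=q/2$ and $X=\langle Z_t,1_J\rangle/\langle Z_t,1_{J'}\rangle$, and let $X_0$ be the same ratio for $S_tZ$.

Because $Z_t\in\mathcal S$, the sign of $\arg X\in[-\theta,\theta]$ is deterministic. Hence $\mathbb E|\arg X|=|\arg X_0|$. Since $r\theta<\pi/2$, we also have

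$$\operatorname{Re}(X^r+X^{-r}-2)\ge\cos(r\theta)\big(|X|^r+|X|^{-r}-2\big)-r^2(\arg X)^2 .$$

If $k\varepsilon\le1$, then $|\log X_0|\le Ck\varepsilon$, and Lemma 3.2 b) gives $\mathbb E[|X|^r;|X|\ge2]\le Ck\varepsilon$. If $k\varepsilon>1$, then (7) and the Cauchy–Schwarz inequality give $\mathbb E|X|^r\le C|X_0|^r\le Ce^{rd}$.

There are $O(R/\varepsilon)$ choices of $J'$. Summing over all pairs, we obtain $\mathbb ED_{t,\varepsilon,R}^r\le C+C\sum_kk^{1-3r}<\infty$. The constants depend only on $t$, $R$, an upper bound for $M_0(Z)$, and a local lower bound for $S_t|Z|$. ∎

**Corollary 3.5.** *If $Z^n\to Z$ in $\mathcal S$, $t_n\to t>0$ and $\varepsilon_n\to0$, then the laws of $\Gamma_{\varepsilon_n}Z_{t_n}$ under $\mathbb P_{Z^n}$ are tight in $\mathcal S_0$.*

*Proof.* By (8), the variables $I_{t_n}$ are tight. On $\{|I_{t_n}|\le R-1\}$, the profile gives mass at most $CD_{t_n,\varepsilon_n,R}(1+|j|)^3e^{\varepsilon_n|j|}$ to $[j,j+1]$. This proves tightness in $\mathcal M$.

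Let $Y$ be a limit in law. It is nonzero, with first component on $(-\infty,0]$ and second component on $[0,\infty)$. Apply Lemma 3.4 at scale $\delta\varepsilon_n$. It shows that the supremum of $|Y|(J)/(|Y|(J')(1+d/\delta)^3)$, over open $J$ and closed $J'$ of length $\delta$, is tight uniformly in $\delta\in(0,1]$.

A gap in the support would make this supremum infinite for small $\delta$. An atom would make it diverge as $\delta\to0$, by comparison with a neighbouring interval. So $Y\in\mathcal S_0$. ∎

*Proof of Theorem 2.4 a).* Let $h=\varepsilon^2\le1$, $|y|\le R$ and $y\ge I_t$. Put $J'=[y,y+\varepsilon]$ and $x=(y-I_t)/\varepsilon$. Then

$$S_h\nu_t(y)\ge c\varepsilon^{-1}|Z_t|(J'),\qquad S_h\mu_t(y)\le\varepsilon^{-1}D_{t,\varepsilon,R+1}\,|Z_t|(J')\sum_{k\ge\lfloor x\rfloor}e^{-k^2/2}(1+k)^3e^k.$$

By (9) and the Markov property, $\mathbb P(I_{t+h}>y\mid\mathcal F_t)\le CD_{t,\varepsilon,R+1}e^{-x^2/4}$. Together with the symmetric bound, this shows that $I^R:=(I\wedge R)\vee(-R)$ satisfies

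$$\mathbb P\big(|I^R_{t+h}-I^R_t|>x\sqrt h\big)\le Ce^{-x^2/4},\tag{10}$$

locally uniformly in $t>0$. Kolmogorov's criterion therefore applies to each $I^R$.

Next, $e^{-t/2}\langle\nu_t,1/\cosh\rangle$ is a càdlàg supermartingale that is almost surely positive at each fixed time. So it is bounded away from zero on compact time intervals. Since $\langle\nu_t,e^{-|\cdot|/2}\rangle$ is locally bounded, $I$ is locally bounded above along rational times. By symmetry it is locally bounded below. This gives the Hölder continuous version. By right-continuity, $\mu_t$ is carried by $(-\infty,I_t]$ and $\nu_t$ by $[I_t,\infty)$, for all $t>0$.

It remains to exclude gaps. Let $\phi$ be smooth with compact support in $(-\infty,y)$. On $\{I_t\ge y\}$, the function $S_h\nu_t$ is exponentially small in $1/h$ on $\operatorname{supp}\phi$. By (4), the conditional $L^2$-norm of $\langle\mu_{t+h},\phi\rangle-\langle\mu_t,S_h\phi\rangle$ is then at most $Ch^2M_0(Z_t)$. Sum over a partition of $[a,b]\subset(0,\infty)$ and let $h\to0$. On $\{\min_{[a,b]}I\ge y\}$ we get

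$$\langle\mu_b,\phi\rangle-\langle\mu_a,\phi\rangle=\tfrac12\int_a^b\langle\mu_t,\phi''\rangle\,dt .$$

Countably many choices of $(a,b,y,\phi)$ show that $\mu$ solves the heat equation on the open set $\{(t,x):t>0,\ x<I_t\}$. It is therefore smooth there. If it vanished at a point, the strong maximum principle would make it vanish on a rectangle. This contradicts $Z_t\in\mathcal S$ for rational $t$. The same argument applies to $\nu$. ∎

## 4 A nonnegative self-duality function

### 4.1 The function $K$ and the dual process

Let

$$A(Z,\tilde Z):=\langle Z,\tilde Z\rangle=\omega^{-2}m_{11}+m_{12}+m_{21}+\omega^2m_{22}$$

be the complex bilinear pairing, and let $\Sigma:=\sum_{i,j}m_{ij}$. Then $\Sigma\cos\theta\le|A|\le\Sigma$, and direct expansion gives

$$|B|^2-|A|^2=4\sin^2\!\theta\ m_{11}m_{22}.$$

For $\Sigma>0$ we define

$$K(Z,\tilde Z):=\log\frac{|B|^2}{|A|^2}=m_{11}m_{22}\,g(m_{11},m_{12},m_{21},m_{22}).\tag{11}$$

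Here $g$ is smooth, positive and homogeneous of degree $-2$ on $[0,\infty)^4\setminus\{0\}$. Thus $K$ is bounded, and $K\asymp m_{11}m_{22}/\Sigma^2$.

**Proposition 4.1.** *For $Z\in\mathcal M\setminus\{0\}$, $\Phi\in\mathcal C$ and $t>0$, we have $\mathbb E_ZK(Z_t,\Phi)=\mathbb E_\Phi K(Z,\tilde Z_t)$.*

*Proof.* By (7), $\log\Sigma$ is integrable on both sides. Apply (6) to all positive multiples of $\Phi$, and use $\log B=\int_0^\infty(e^{-\lambda}-e^{-\lambda B})\,d\lambda/\lambda$. This shows that $\log B$ is a self-duality function.

By Lemma 3.2 b), both $\mathbb E_Z\log A(Z_t,\Phi)$ and $\mathbb E_\Phi\log A(Z,\tilde Z_t)$ equal $\log\langle S_tZ,\Phi\rangle$. Subtract and take real parts. ∎

Fix $\Phi\in\mathcal C$ with support in $[-\ell,\ell]$, and put $\Phi^{\varepsilon,x}:=\Phi((\cdot-x)/\varepsilon)$. Constants in Sections 4.1 and 4.2 may depend on $\Phi$. If $Z$ has a single interface, with either type on the left, then

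$$K(Z,\Phi^{\varepsilon,x})\le C\,1_{\{|I(Z)-x|\le\ell\varepsilon\}}.\tag{12}$$

For a finite nonzero pair $\tilde Z$, we measure the balance between the two types by

$$b(\tilde Z):=\frac{\tilde\mu(\mathbb R)\,\tilde\nu(\mathbb R)}{|\tilde Z|(\mathbb R)^2}.$$

**Lemma 4.2.** *For all $t,\varepsilon>0$ and $x\in\mathbb R$, we have $\mathbb E_{\Phi^{\varepsilon,x}}\,b(\tilde Z_t)\le C\varepsilon/\sqrt t$.*

*Proof.* Let

$$d(\tilde Z):=|\tilde Z|(\mathbb R)^{-2}\iint|y-y'|\,\tilde\mu(dy)\,\tilde\nu(dy').$$

Let $H^y=(1_{(-\infty,y)},1_{(y,\infty)})$, and let $\hat H^y$ be the same pair with the types exchanged. By (11),

$$d(\tilde Z)\asymp\int\big[K(H^y,\tilde Z)+K(\hat H^y,\tilde Z)\big]\,dy.$$

Proposition 4.1, (12) and translation invariance give

$$\mathbb E_{\Phi^{\varepsilon,x}}\,d(\tilde Z_t)\le C\int\mathbb P_{H^0}(|I_t+y-x|\le\ell\varepsilon)\,dy\le C\varepsilon .\tag{13}$$

Now start the process from any finite pair $\tilde Z\neq0$, and put $z_h=\langle\tilde Z_h,1\rangle$. Note that $b(\tilde Z_h)\asymp\cos(\kappa\arg z_h)$. Lemma 3.2 a) with $f(z)=z^{-\kappa}$ gives

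$$\mathbb E\big[b(\tilde Z_h);|z_h|\le\delta|z_0|\big]\le C\delta^\kappa b(\tilde Z).$$

Two Brownian motions started at $y$ and $y'$ avoid each other up to time $h$ with probability at most $|y-y'|/\sqrt{\pi h}$. So (3) gives

$$\mathbb E\big[b(\tilde Z_h);|z_h|>\delta|z_0|\big]\le C\delta^{-2}d(\tilde Z)/\sqrt h.$$

Choose $\delta$ with $C\delta^\kappa\le1/4$, and apply these two bounds at time $t$ with $h=3t$. By (13), the function $\beta(t):=\sqrt t\,\mathbb E_{\Phi^{\varepsilon,x}}b(\tilde Z_t)$ satisfies $\beta(4t)\le\frac12\beta(t)+C\varepsilon$. Since $\beta(0+)=0$, iteration gives $\beta\le2C\varepsilon$. ∎

### 4.2 Equicontinuity

For $Y,Z\in\mathcal S$ define

$$k_\Phi(Y):=\int K(Y,\Phi^{1,x})\,dx,\qquad H_\varepsilon(Z):=\mathbb E_Zk_\Phi(\Gamma_\varepsilon Z_1)=\frac1\varepsilon\int\mathbb E_ZK(Z_1,\Phi^{\varepsilon,x})\,dx.$$

By (12), $k_\Phi$ is bounded and continuous.

**Proposition 4.3.** *If $Z^n\to Z$ in $\mathcal S$, then $\sup_{\varepsilon\le1}|H_\varepsilon(Z^n)-H_\varepsilon(Z)|\to0$.*

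*Proof.* *Step 1: localisation.* Let $H^R_\varepsilon$ be defined like $H_\varepsilon$, with the $x$-integral restricted to $[-R,R]$. It makes sense for any pair that is ordered up to exchange of the types. By (12),

$$0\le H_\varepsilon-H_\varepsilon^R\le C\,\mathbb P(|I_1|\ge R-\ell),\qquad H_\varepsilon^R\le C\,\mathbb P(|I_1|\le R+\ell).\tag{14}$$

By (8), it suffices to treat $H^R_\varepsilon$ for fixed $R$. Proposition 4.1 gives

$$H^R_\varepsilon(Z)=\int K(Z,\tilde Z)\,\mathfrak m(d\tilde Z),\qquad\mathfrak m:=\frac1\varepsilon\int_{-R}^R\mathbb P_{\Phi^{\varepsilon,x}}(\tilde Z_1\in\cdot)\,dx .$$

*Step 2: the far field.* Let $(\mu,\nu)$ be ordered and atomless, with $\lambda:=\mu+\nu$ carried by $(-\infty,L]$. Let $\xi\ne0$ be an atomless tempered measure on $[L,\infty)$.

By (11), $|\partial K/\partial m_{22}|\le Cm_{11}/\Sigma^2$ and $|\partial K/\partial m_{21}|\le Cm_{11}m_{22}/\Sigma^3$. Put $\Sigma_r=\langle\lambda+r\xi,|\tilde Z|\rangle$ for $r\in(0,1]$. Using $m_{11}\le\Sigma_r$ and $r\langle\xi,\tilde\mu\rangle\le\Sigma_r$, we get

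$$\Big|\frac{d}{dr}K\big((\mu,\nu+r\xi),\tilde Z\big)\Big|\le C\,\frac{\langle\mu,\tilde\mu\rangle\langle\xi,\tilde\nu\rangle+\langle\xi,\tilde\mu\rangle\langle\nu,\tilde\nu\rangle}{\Sigma_r^2}\le\frac Cr\Big[K\big((\lambda,r\xi),\tilde Z\big)+K\big((r\xi,\lambda),\tilde Z\big)\Big].$$

The two pairs on the right are again ordered, up to exchange of the types. By (14) and Lemma 3.3, the $\mathfrak m$-integral of the bracket is at most $Cr\,S_1\xi(R+\ell)/S_1\lambda(R+\ell)$. Integrating over $r$ yields

$$\big|H^R_\varepsilon(\mu,\nu+\xi)-H^R_\varepsilon(\mu,\nu)\big|\le C\,\frac{S_1\xi(R+\ell)}{S_1\lambda(R+\ell)}.$$

The mirror image of this bound holds on the left.

We use these bounds first to remove the mass of $Z^n$ and $Z$ outside $[-L,L]$, and then to insert that of $H^0$. The total error tends to zero as $L\to\infty$, uniformly in $n$ and $\varepsilon$. So we may assume that $Z^n$ and $Z$ agree with $H^0$ outside a fixed interval.

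*Step 3: the near field.* Put $G(Z,\tilde Z):=\mathbb E_ZK(Z_{1/2},\tilde Z)$. The Markov property and Proposition 4.1 give

$$H^R_\varepsilon(Z)=\frac1\varepsilon\int_{-R}^R\mathbb E_{\Phi^{\varepsilon,x}}\,G(Z,\tilde Z_{1/2})\,dx .$$

By Lemma 4.2, it is enough to show that

$$\sup_{\tilde Z}\ \frac{|G(Z^n,\tilde Z)-G(Z,\tilde Z)|}{b(\tilde Z)}\to0,\tag{15}$$

where $\tilde Z$ ranges over finite pairs with both components nonzero.

By homogeneity and symmetry, we may take $\tilde Z=(\beta,\eta\beta')$, where $\beta,\beta'$ are probability measures and $\eta\in(0,1]$. Then $b(\tilde Z)\ge\eta/4$. Write $(u,v)$ for the densities at time $1/2$. We have

$$\frac{K(Z_{1/2},\tilde Z)}\eta=\langle u,\beta\rangle\langle v,\beta'\rangle\,g\big(\langle u,\beta\rangle,\eta\langle u,\beta'\rangle,\langle v,\beta\rangle,\eta\langle v,\beta'\rangle\big)\le C\,\frac{\langle v,\beta'\rangle}{\langle u+v,\beta\rangle}.$$

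The middle expression is a continuous function of $\eta\in[0,1]$ and of the four integrals, as long as $\langle u+v,\beta\rangle>0$. The functions $S_{1/2}|Z^n|$ are uniformly bounded above and below. By (7), the expression is therefore bounded in $L^{q/2}$, uniformly in $n,\beta,\beta',\eta$.

Take any sequence $(\beta_n,\beta_n',\eta_n)$. Along a subsequence it converges to some $(\beta,\beta',\eta)$, with the measures converging weakly on $[-\infty,\infty]$. By (4) and (5), the maps $x\mapsto(u(x),v(x))\in L^2$ are equicontinuous on $[-\infty,\infty]$ under the laws $\mathbb P_{Z^n}$ and $\mathbb P_Z$. Their values at $-\infty$ and $+\infty$ are $(1,0)$ and $(0,1)$.

Hence the four integrals can be approximated in $L^2$, uniformly in $n$, by affine functions of finitely many fixed test function integrals. By Proposition 3.1, they have the same limit in law under $\mathbb P_{Z^n}$ as under $\mathbb P_Z$. Uniform integrability now gives (15). ∎

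### 4.3 The functions $k_\Phi$ determine laws

**Lemma 4.4.** *Let $\Pi,\Pi'$ be probability measures on $\mathcal S_0$. If $\int k_\Phi\,d\Pi=\int k_\Phi\,d\Pi'$ for all $\Phi\in\mathcal C$, then $\Pi=\Pi'$.*

*Proof.* Fix $\ell>2$. Let $\Lambda$ be the image of $(\Pi-\Pi')(dY)\,1_{\{|x|<\ell\}}\,dx$ under translation of $Y$ by $x$. This is a finite signed measure, and $\int K(Z,\Phi)\,\Lambda(dZ)=0$ whenever $\Phi$ is supported in $[-\ell,\ell]$.

Choose a continuous $\vartheta\ge0$ with $\{\vartheta>0\}=(-\ell,\ell)$. Put $z=\langle Z,\vartheta\rangle$ and $c_0=\omega+\omega^{-1}$. For real continuous $\xi$ with $|\xi|\le C\vartheta$, define the bounded functions

$$[\xi]:=\frac{\langle Z,\xi\rangle}{z+\bar z},\qquad\{\xi\}:=\frac{\langle Z,\xi\rangle}{c_0z}.$$

For $\Phi=(\vartheta+r\xi,\vartheta+r'\zeta)$ with small $r,r'$, we have

$$B=(z+\bar z)\big(1+r[\xi]+r'\overline{[\zeta]}\big),\qquad A=c_0z\big(1+r\omega^{-1}\{\xi\}+r'\omega\{\zeta\}\big).$$

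Expand $K=2\operatorname{Re}(\log B-\log A)$ in powers of $r$ and $r'$, and polarise. For $m+n\ge1$ this gives

$$\int\operatorname{Re}\Big(\prod_{i\le m}[\xi_i]\prod_{j\le n}\overline{[\zeta_j]}-\omega^{n-m}\prod_{i\le m}\{\xi_i\}\prod_{j\le n}\{\zeta_j\}\Big)\,d\Lambda=0 .$$

Now append $\xi_{m+1}=\zeta_{n+1}=\vartheta$. This multiplies the first term by $|[\vartheta]|^2$, and the second term by the constant $c_0^{-2}$. Eliminating the second term between the two identities, we get

$$\int\big(c_0^{-2}-|[\vartheta]|^2\big)\operatorname{Re}\Big(\prod_i[\xi_i]\prod_j\overline{[\zeta_j]}\Big)\,d\Lambda=0 .\tag{16}$$

The weight in (16) equals $\frac14\big(\cos^{-2}(\theta/2)-\cos^{-2}(\arg z)\big)$. It is strictly positive, because $|I(Z)|<\ell$.

The real parts in (16) span the algebra generated by the functions

$$\frac{\langle\mu+\nu,\xi\rangle}{\langle|Z|,\vartheta\rangle}\qquad\text{and}\qquad\frac{\langle\mu-\nu,\xi\rangle\langle\mu-\nu,\zeta\rangle}{\langle|Z|,\vartheta\rangle^2}.$$

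Countably many of these determine the normalised restriction of $Z$ to $(-\ell,\ell)$. Indeed, the sign of $\mu-\nu$ is fixed by the order of the types. By the monotone class theorem, $\Lambda$ vanishes on the $\sigma$-field generated by this restriction.

Restrict to $\{|I|<1\}$ and recentre. It follows that $Y|_{(1-\ell,\ell-1)}$ has the same law under $\Pi$ and $\Pi'$. Let $\ell\to\infty$. ∎

## 5 Convergence to the stationary profile

For ordered $Z=(\mu,\nu)$ and $t>0$, put $w_t:=S_t(\mu-\nu)$. By the proof of Lemma 3.3, $w_t$ has exactly one zero $y_t$, and $w_t'(y_t)<0$. Let

$$Z^\flat_t:=(w_t^+\,dx,\ w_t^-\,dx)\in\mathcal S.$$

**Lemma 5.1.** *The pair $Z_t^\flat$ belongs to the support of $P_t(Z,\cdot)$.*

*Proof.* *Step 1.* Choose $\phi=\sum_{i\ge1}c_ie^{-|x|/i}$ with summable $c_i>0$ and $\langle S_t|Z|,\phi\rangle<\infty$. The sublevel sets of $Z'\mapsto\langle|Z'|,\phi\rangle$ are compact in $\mathcal M$. Choose compactly supported continuous functions $\xi_j$ that separate signed measures and satisfy $\sum_j\xi_j^2\le c_1^2e^{-2|x|}$. For $\lambda>0$ put

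$$\Psi_\lambda(Z'):=\langle|Z'|,\phi\rangle+a\lambda\sum_j\langle\mu'-\nu'-w_t,\xi_j\rangle^2,\qquad a:=\frac{1+\varrho}{2(1-\varrho)}.$$

First truncate both series, let $\gamma<\infty$, and take any initial condition with continuous tempered densities, keeping $w_t$ fixed. The martingales associated with $u+v$ and with $u-v$ are orthogonal. By Itô's formula, the drift of $\exp(-\lambda\Psi_\lambda(S_{t-s}Z_s))$ is at least a nonnegative multiple of

$$\int\Big[(1+\varrho)(S_{t-s}\phi)^2-2a(1-\varrho)\sum_j(S_{t-s}\xi_j)^2\Big]\gamma u_sv_s\,dx .$$

This is nonnegative by Minkowski's inequality. Let $\gamma\to\infty$, let the initial condition tend to $Z$, and remove the truncation. We obtain

$$\mathbb E_Z\,e^{-\lambda\Psi_\lambda(Z_t)}\ge e^{-\lambda\langle S_t|Z|,\phi\rangle}.$$

So the support contains a point with $\Psi_\lambda\le\langle S_t|Z|,\phi\rangle$. Letting $\lambda\to\infty$, we find a point $Z'$ of the support with

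$$\mu'-\nu'=w_t\,dx,\qquad\langle|Z'|,\phi\rangle\le\langle S_t|Z|,\phi\rangle.$$

By (K4), $Z'=Z_t^\flat+c\,(\delta_{y_t},\delta_{y_t})$ for some $c\ge0$.

*Step 2: removing the atom.* Let $Z^\circ\in\mathcal M$, $y\in\mathbb R$ and $h>0$. For $z\in W$ we have

$$F(Z^\circ+z\delta_y,\tilde Z_h)=F(Z^\circ,\tilde Z_h)\,\exp\big(-\sqrt2\,(z\tilde u_h(y)+\bar z\tilde v_h(y))\big).$$

By (3), this is almost surely a bounded harmonic function of $z$. Let $Q_z$ be harmonic measure in $W$. Then (6) gives

$$P_h(Z^\circ+z\delta_y,\cdot)=\int Q_z(dz')\,P_h(Z^\circ+z'\delta_y,\cdot).$$

For interior $z$, the measure $Q_z$ charges every neighbourhood of $0$. By continuity of $P_h$, the support of $P_h(Z^\circ+z\delta_y,\cdot)$ therefore contains that of $P_h(Z^\circ,\cdot)$.

Combine this with Step 1 at time $t-h$ and the semigroup property. We see that the support of $P_t(Z,\cdot)$ contains that of $P_h(Z^\flat_{t-h},\cdot)$. By Step 1 again, the latter contains a point $Z^\flat_t+c_h(\delta_{y_t},\delta_{y_t})$ with

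$$\langle|w_t|,\phi\rangle+2c_h\phi(y_t)\le\langle S_h|w_{t-h}|,\phi\rangle .$$

Since $S_h|w_{t-h}|\le S_t|Z|$, dominated convergence gives $c_h\to0$ as $h\to0$. ∎

Let $t_j:=1-4^{-j}$ and $Y_j:=\Gamma_{2^{-j}}Z_{t_j}$. By scaling, $(Y_j)$ is a time-homogeneous Markov chain on $\mathcal S_0$. Its transition kernel $\mathsf P$ is weakly continuous.

**Lemma 5.2.** *For all $\Phi\in\mathcal C$ and $Z,Z'\in\mathcal S$, we have $H_\varepsilon(Z)-H_\varepsilon(Z')\to0$ as $\varepsilon\downarrow0$.*

*Proof.* Let $Y^*:=(x^-dx,x^+dx)\in\mathcal S_0$ and fix $\delta>0$. By Proposition 4.3, there is an open neighbourhood $O$ of $Y^*$ on which $|H_\eta-H_\eta(Y^*)|\le\delta$ for all $\eta\le1$. By Corollary 3.5, there is a compact set $\mathcal A\subset\mathcal S_0$ with $\mathbb P(Y_j\in\mathcal A)\ge1-\delta$ for all $j$, under both $\mathbb P_Z$ and $\mathbb P_{Z'}$.

The function $w_t$ has a simple zero, and it depends continuously on $t$ and the initial state in $C^1_{\rm loc}$. Its derivative is bounded by $Ce^{|x|}$, locally uniformly in these parameters. Hence $\Gamma_{2^{-n}}Y^\flat_{t_n}\to Y^*$ uniformly in $Y\in\mathcal A$. By Lemma 5.1, there is $n$ with $\mathsf P^n(Y,O)>0$ for all $Y\in\mathcal A$. By lower semicontinuity, $\mathsf P^n(\cdot,O)\ge c>0$ on $\mathcal A$.

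The process

$$X_j:=H_{2^j\varepsilon}(Y_j)=\mathbb E\big[k_\Phi(\Gamma_\varepsilon Z_1)\mid\mathcal F_{t_j}\big]$$

is a martingale bounded by $\|k_\Phi\|_\infty$. Thus $\sum_j\mathbb E(X_{j+n}-X_j)^2\le n\|k_\Phi\|_\infty^2$. For all small $\varepsilon$ we can therefore choose $j$ with $2^{j+n}\varepsilon\le1$ and $\mathbb E(X_{j+n}-X_j)^2\le c\delta^3$, under both measures.

Put $h:=H_{2^{j+n}\varepsilon}(Y^*)$. On the event $\{Y_j\in\mathcal A,\ |X_j-h|>2\delta\}$, the conditional probability that $|X_{j+n}-X_j|>\delta$ is at least $c$. So this event has probability at most $\delta$. It follows that

$$|H_\varepsilon(Z)-h|=|\mathbb E_ZX_j-h|\le2\delta+2\delta\|k_\Phi\|_\infty .$$

The same bound holds for $Z'$, with the same $h$. ∎

*Proof of Theorem 2.2.* Start from the Heaviside pair $H^0$, and let $\Pi_r$ be the law of $\Gamma_{e^{-r}}Z_1$. By Corollary 3.5, the averages $T^{-1}\int_0^T\Pi_r\,dr$ have a limit point $\Pi$ on $\mathcal S_0$ as $T\to\infty$.

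The map $\Gamma_\varepsilon$ sends $\Pi_r$ to $\Pi_{r-\log\varepsilon}$. Since $H^0$ is scale invariant, running the process for time $t$ and applying $\Gamma_1$ sends $\Pi_r$ to $\Pi_{r+\frac12\log(1+te^{-2r})}$. Both operations are weakly continuous, and both change the averages by $o(1)$ in total variation. So $\Pi$ has the invariance property in b). In particular,

$$\int H_\varepsilon\,d\Pi=\int k_\Phi\,d\Pi\qquad\text{for all }\varepsilon>0.$$

By Lemma 5.2 and bounded convergence, $H_\varepsilon(Z)\to\int k_\Phi\,d\Pi$ for each $Z\in\mathcal S$.

Now let $Z^n,t_n,\varepsilon_n$ be as in a). Scaling and Proposition 4.3 give

$$\mathbb E_{Z^n}k_\Phi(\Gamma_{\varepsilon_n}Z_{t_n})=H_{\varepsilon_n/\sqrt{t_n}}\big(\Gamma_{\sqrt{t_n}}Z^n\big)\to\int k_\Phi\,d\Pi .$$

Corollary 3.5 and Lemma 4.4 then give convergence to $\Pi$. For an arbitrary ordered $Z_0$, apply this at time $t/2$. This proves a), which implies the uniqueness in b).

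For c), note that the law of $\Gamma_1Z_t$ under $\mathbb P_{Z_0}$ is the law of $\Gamma_{1/\sqrt t}Z_1$ under $\mathbb P_{\Gamma_{\sqrt t}Z_0}$. The family $(\Gamma_{\sqrt t}Z_0)_{t\ge1}$ is relatively compact in $\mathcal S$, so a) applies. ∎

For $Y\in\mathcal S_0$, let $D(Y)$ be the supremum of $|Y|(J)/(|Y|(J')(1+d)^3)$ over all unit intervals $J,J'$, where $d$ is their distance.

**Corollary 5.3.** *We have $\int D^{q/2}\,d\Pi<\infty$ and $\mathbb P(|I_1^*|>x)\le Ce^{-x^2/4}$.*

*Proof.* Start from $H^0$. By the Markov property, $\Gamma_\varepsilon Z_1$ converges to $\Pi$ also conditionally on any event of positive probability in $\mathcal F_s$, $s<1$. Since $I$ is continuous, the same is true conditionally on $\{|I_1|\le1\}$. Lemma 3.4 and Fatou's lemma give the first claim. The second follows from the computation leading to (10), with $D(Z_0)$ in place of $D_{t,\varepsilon,R+1}$. ∎

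## 6 The shape of the profile

*Proof of Theorem 2.3 a).* Let $Z_0\sim\Pi$. Put $X=Z_1(x)/Z_1(x+\varepsilon)$, and let $X_0$ be the same ratio for $S_1Z_0$. If $x<I_1<x+\varepsilon$, then $X=e^{-i\theta}u_1(x)/v_1(x+\varepsilon)$. Otherwise $X$ is almost surely a positive real number.

For real $\lambda$, apply Lemma 3.2 b) to $X^{i\lambda}$ and to $X^{-i\lambda}$. Subtracting the conjugate of the second identity from the first gives

$$\sinh(\lambda\theta)\,\mathbb E\Big[\Big(\frac{u_1(x)}{v_1(x+\varepsilon)}\Big)^{i\lambda};\ x<I_1<x+\varepsilon\ \Big|\ Z_0\Big]=|X_0|^{i\lambda}\sinh\big(\lambda|\arg X_0|\big).$$

Integrate over $x$, divide by $\varepsilon$, and average over $Z_0$. By Theorem 2.2 b), the left side becomes $\sinh(\lambda\theta)\,\mathbb E\big(u(-U)/v(1-U)\big)^{i\lambda}$, for every $\varepsilon$.

By (8), $(\theta\varepsilon)^{-1}|\arg X_0|$ is a probability density in $x$, and these densities are tight as $\varepsilon\to0$. Also $X_0\to1$ locally uniformly. So the right side tends to $\lambda\theta$. The characteristic function is therefore $\lambda\theta/\sinh(\lambda\theta)$, which is that of the stated density. ∎

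*Proof of Theorem 2.3 b).* First let $Z_0\sim\Pi$. Put

$$\chi_t(r):=r\,t^{-3/2}e^{-r^2/4t},\qquad N_j:=\iint\chi_{4^{-j}}(y-x)\,\mu_{t_j}(dx)\,\nu_{t_j}(dy)\in(0,\infty).$$

The function $\chi$ solves $\partial_t\chi=\partial_r^2\chi$ and vanishes at $r=0$. By (3), $\mathbb E[N_{j+1}\mid\mathcal F_{t_j}]\le N_j$.

Let $\xi_j:=\log(N_{j+1}/N_j)$. By scaling, the conditional law of $(Y_{j+1},\xi_j)$ given $\mathcal F_{t_j}$ depends only on $Y_j$, and not on $j$. By Theorem 2.2 a), $\Pi$ is the only invariant law of $\mathsf P$. So $(\xi_j)$ is stationary and ergodic, with $\mathbb Ee^{\xi_0}\le1$.

We claim that $\xi_0$ is not almost surely zero. Otherwise $N_j=N_0$ for all $j$, $\mathbb P_Z$-almost surely, for $\Pi$-almost every $Z$. Now $N_j$ is a continuous function of $Z_{t_j}\in\mathcal S$. By Lemma 5.1, its value at $Z_{t_j}^\flat$ would equal $N_0>0$. But that value is $O(4^{-j})$, because $w_{t_j}$ vanishes linearly at its zero. This proves the claim. Jensen's inequality and the ergodic theorem now give

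$$j^{-1}\log N_j\to\mathbb E\xi_0\in[-\infty,0)\qquad\text{a.s.}$$

Let $a_j:=2^j\,|Z_1|([I_1-2^{-j},I_1+2^{-j}])$. By Theorem 2.2 b), the law of $N_j/a_j^2$ does not depend on $j$. Hence $j^{-1}\log a_j\to\frac12\mathbb E\xi_0$ in probability.

The increments $d_j:=\log(a_{j+1}/a_j)$ are stationary, and they are integrable by Corollary 5.3. So the limit is finite, and we call it $-\alpha\log2$, where $\alpha\in(0,\infty)$. By the ergodic theorem,

$$m^{-1}\sum_{j<m}d_j\to-\alpha\log2\qquad\text{in }L^1.\tag{17}$$

Now let $Z_0$ be any ordered pair. By scaling we may take $t=1$. Define $d_j$ as before. On $\{|I_1|\le R\}$, the $d_j$ are bounded in $L^2$ by Lemma 3.4. By Theorem 2.2 a), each block $(d_j,\dots,d_{j+m-1})$ converges in law to its stationary version as $j\to\infty$. Splitting the sum into blocks gives

$$\limsup_{n\to\infty}\mathbb E\Big[\Big|\frac1n\sum_{j<n}d_j+\alpha\log2\Big|;\ |I_1|\le R\Big]\le\mathbb E_\Pi\Big|\frac1m\sum_{j<m}d_j+\alpha\log2\Big|.$$

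By (17), the right side tends to zero as $m\to\infty$. By monotonicity in $r$, this proves the statement for $|Z_1|([I_1-r,I_1+r])$. The share of either type in this mass is tight in $(0,1)$ by Theorem 2.2 a), which completes the proof. ∎

## 7 The motion of the interface

*Proof of Theorem 2.4 b) and c).* Recentre, rescale and normalise the process after time $t$. The result is $\mathrm{cSBM}(\varrho,\infty)$ started from $\Gamma_\varepsilon Z_t$. Theorem 2.2 a) and Proposition 3.1 therefore give convergence of the finite-dimensional distributions in b). Tightness follows from (10).

By Corollary 5.3, $\sigma<\infty$. By (8), the law of $I_1^*$ has a density, so $\sigma>0$.

For a partition of $[T_1,T_2]$, write $\Delta_kt$ and $\Delta_kI$ for the increments. We claim that, for every continuous $f$ of polynomial growth,

$$\sum_kf\Big(\frac{\Delta_kI}{\sqrt{\Delta_kt}}\Big)\,\Delta_kt\ \to\ (T_2-T_1)\,\mathbb Ef(I_1^*)\tag{18}$$

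in probability as the mesh tends to zero. The choice $f(x)=x^2$ then gives c).

By (10) and local boundedness of $I$, we may assume that $f$ is bounded. Write the sum as $\int_{T_1}^{T_2}f(\eta_n(t))\,dt$, where $\eta_n(t)$ is the normalised increment over the interval of the $n$th partition that contains $t$. The function $Y\mapsto\mathbb E_Yf(I_1)$ is continuous on $\mathcal S_0$. So for $0<s<t$, Theorem 2.2 a) applied to $Z_s$ gives

$$\mathbb E[f(\eta_n(t))\mid\mathcal F_s]\to\mathbb Ef(I_1^*)\qquad\text{a.s.}$$

Hence $f(\eta_n(t))$ and $f(\eta_n(t'))$ are asymptotically uncorrelated for $t\ne t'$. Dominated convergence gives (18) in $L^2$. ∎

*Proof of Theorem 2.4 d).* Let $Z_0=(\mu,\nu)\sim\Pi$ and $x\ge1$.

*Lower bound.* We have $S_1\mu(x)\ge p_1(x+1)\,\mu([-1,0])$ and $S_1\nu(x)\le CD(Z_0)\,x^3\mu([-1,0])$. So (9) gives

$$\mathbb P(I_1^*>x)\ge c\,x^{-3}e^{-(x+1)^2/2}.\tag{19}$$

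*Upper bound.* Define the densities $u,v$ as upper limits of symmetric local averages. By scale invariance of $\Pi$, there is a function $f$ with $\mathbb E[u(-y)/v(y')]=f(y/y')$ for all $y,y'>0$. By Theorem 2.3 a),

$$\int_0^\infty\frac{f(r)}{(1+r)^2}\,dr=\mathbb E\,\frac{u(-U)}{v(1-U)}=\frac\theta{\sin\theta}<\infty .\tag{20}$$

We have $S_1\mu(x)\le p_1(x)\int_0^\infty e^{-xy}u(-y)\,dy$. By Jensen's inequality, $1/S_1\nu(x)\le C\int_x^{x+1}v(y')^{-1}dy'$. So (9) yields

$$\mathbb P(I_1^*>x)\le C\,\frac{p_1(x)}x\cdot x^2\!\int_0^\infty e^{-x^2r}f(r)\,dr .$$

By (20) and integration by parts, the right side is $o(p_1(x)/x)$ provided that $\int_0^rf=o(r)$ as $r\to0$.

To prove this, consider the state at time $1$ and put

$$G_r:=\frac{\mu_1([I_1-r,I_1])}r\int_{I_1+1}^{I_1+2}\frac{dy}{v_1(y)},\qquad r\le1.$$

By stationarity, $\mathbb EG_r\ge r^{-1}\int_0^{r/2}f$. By Theorem 2.3 b), $G_r\to0$ in probability. It remains to show that the $G_r$ are uniformly integrable.

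Let $E_j:=\{I_1\in[j,j+1]\}$. Since $u_1$ vanishes to the right of $I_1$, on $E_j$ we have

$$\Big(\frac{\mu_1([I_1-r,I_1])}r\Big)^2\le\frac1r\int_{j-1}^{j+1}\big(u_1(y)-u_1(y+r)\big)^2dy .$$

By (5), the conditional expectation of the right side given $Z_0$ is at most $CM_j(Z_0)^2$. The second factor of $G_r$ is at most $\int_{j+1}^{j+3}|Z_1(y)|^{-1}dy$ on $E_j$. By (7), the conditional $L^q$-norm of this integral is at most $C/|Z_0|([j,j+1])$.

Define $s$ by $1/s=1/2+1/q$, so that $1<s\le q/2$. Hölder's inequality gives

$$\mathbb E[G_r^s1_{E_j}\mid Z_0]^{1/s}\le C\,\frac{M_j(Z_0)}{|Z_0|([j,j+1])}\le C\,D(Z_0).$$

By Corollary 5.3, $\|G_r1_{E_j}\|_s\le C$ uniformly in $r$ and $j$. The same corollary gives $\sum_j\mathbb P(E_j)^{1-1/s}<\infty$. So the $G_r$ are uniformly integrable, and the upper bound follows.

Finally, $I_1^*$ is symmetric. If it were Gaussian, (19) would force its variance to be at least $1$, while the upper bound would force it to be less than $1$. ∎

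*Proof of Theorem 2.4 e).* Let $\mathcal N$ be a standard normal variable. By d), there is a bounded Lipschitz function $f$ with $\mathbb Ef(I_1^*)\ne\mathbb Ef(\sigma\mathcal N)$.

Let $X=M+V$ on $[T_1,T_2]$, where $M$ is a continuous local martingale and $V$ has zero quadratic variation along dyadic partitions. Write $M_t-M_{T_1}=\beta([M]_t)$ for a Brownian motion $\beta$, on an enlarged space if necessary.

Choose a subsequence of the dyadic partitions along which the following hold almost surely:

- c) and (18) hold for $I$ on every dyadic subinterval;
- the quadratic sums of $X$ and $V$ converge to $[M]$ and $0$ at all dyadic times;
- the sums in (18) for the path $t\mapsto\beta(\sigma^2(t-T_1))$ converge to $(T_2-T_1)\,\mathbb Ef(\sigma\mathcal N)$.

Let $\mathcal E$ be the set of paths that satisfy the first of these three statements. Then $I\in\mathcal E$ almost surely.

On the event $\{X\in\mathcal E\}$ we have $[M]_t=\sigma^2(t-T_1)$ for all $t$. The contribution of $V$ to the sums in (18) is at most

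$$C\sum_k|\Delta_kV|\sqrt{\Delta_kt}\le C\Big(\sum_k(\Delta_kV)^2\Big)^{1/2}\to0.$$

So on this event the sums for $X$ converge to $(T_2-T_1)\,\mathbb Ef(\sigma\mathcal N)$, which is incompatible with $X\in\mathcal E$. Hence $\mathbb P(X\in\mathcal E)=0$. ∎
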